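\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}{\mathrm{val}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Dec}{\mathrm{Dec}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\title{Unique Games over the Johnson Graph by Exhaustive Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bafna and Minzer showed that for affine Unique-Games of value $c>0$ over the noisy Johnson graph, one can efficiently satisfy a fraction of the constraints that depends only on $c$ and the noise rate. Their proof rounds a sum-of-squares relaxation and uses a sum-of-squares certificate of global hypercontractivity.

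We give a short, elementary proof that uses no convex relaxation and no hypercontractivity. It rests on one step: replace each variable by its best response to a few sampled constraints. This turns a problem whose variables are $j$-sets into a problem whose variables are smaller sets, and we repeat it until a single variable is left. Within the same running time bound, the algorithm comes within an arbitrarily small additive constant of the optimum, and it does not need the constraints to be affine.
\end{abstract}

\section{Introduction}

\subsection{Unique-Games}

\begin{definition}
A Unique-Games (UG) instance $\Psi$ is given by a graph, an alphabet $\Sigma$ of size $q\ge2$, and permutations $\pi_{uv}=\pi_{vu}^{-1}$ of $\Sigma$, one for each edge $uv$. An assignment $x$ of labels to vertices satisfies $uv$ if $x_v=\pi_{uv}(x_u)$. We write $\val(x)$ for the fraction of satisfied edges and $\val(\Psi)=\max_x\val(x)$. The instance is \emph{affine} if $\Sigma=\mathbb{Z}_q$ and every $\pi_{uv}$ is a shift.
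\end{definition}

Khot~\cite{Kho02} conjectured that, over large alphabets, it is NP-hard to tell instances of value near $1$ from instances of value near $0$. A proof was recently announced~\cite{Ope26}. On restricted graphs the problem can be much easier. For example, nearly satisfiable instances over expanders can be solved efficiently~\cite{AKK08}.

\subsection{Unique-Games over the Johnson Graph}

Let $\alpha\in(0,1)$ be such that $\alpha\ell$ is a positive integer. The vertices of the Johnson graph $J=J(n,\ell,\alpha\ell)$ are the $\ell$-subsets of $[n]$, and two of them are adjacent if they share exactly $(1-\alpha)\ell$ elements. This graph is not a small-set expander. However, a small set that expands poorly must be dense among the vertices containing some fixed few elements~\cite{KMMS18}, a property known as global hypercontractivity.

Bafna, Barak, Kothari, Schramm and Steurer~\cite{BBK21} used this property to solve nearly satisfiable affine instances over $J$, and~\cite{BHKL22} extended their algorithm to high dimensional expanders. In both works the guarantee deteriorates as $\ell$ grows. Bafna and Minzer removed the dependence on $\ell$ and allowed any constant completeness.

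\begin{theorem}[\cite{BM23}]\label{thm:bm}
Fix $\alpha\in(0,1)$ and consider affine UG instances over $J(n,\ell,\alpha\ell)$.
\begin{enumerate}
\item For each $c>0$ there is $\delta=\delta(\alpha,c)>0$ such that, if $\val(\Psi)\ge c$, an assignment of value at least $\delta$ can be found in time $n^D$ with $D=\ell^{\poly(q\ell^{1/c})}$.
\item If $\val(\Psi)\ge1-\eps$ and $\eps>0$ is below an absolute constant, an assignment of value at least $2^{-O(\sqrt\eps/\alpha)}$ can be found in time $n^{\poly(\ell,q,1/\eps)}$.
\end{enumerate}
\end{theorem}

Here and below, $\poly(\cdot)$ may depend on $\alpha$, as it does in~\cite{BM23}, while $O(\cdot)$ hides only absolute constants.

\subsection{Our Results}

We prove Theorem~\ref{thm:bm} in a stronger form. All our algorithms are deterministic and accept arbitrary permutation constraints. The first is an approximation scheme.

\begin{theorem}\label{thm:main}
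Let $\eta\in(0,1/2]$ and $n\ge(\ell/\eta)^{C\log(1/\eta)/\alpha}$, where $C$ is an absolute constant. Given a UG instance $\Psi$ over $J(n,\ell,\alpha\ell)$, one can find an assignment of value at least $\val(\Psi)-\eta$ in time $n^D$, where $D=(q\ell)^{(1/\eta)^{O(1/\alpha)}}$.
\end{theorem}

\begin{corollary}\label{cor:main}
The first item of Theorem~\ref{thm:bm} holds for all $n$ and all UG instances, with $\delta=c/2$.
\end{corollary}

The same tools give the second item, since $1-O(\eps)\ge2^{-O(\sqrt\eps/\alpha)}$ for small $\eps$.

\begin{theorem}\label{thm:high}
Given a UG instance over $J(n,\ell,\alpha\ell)$ of value at least $1-\eps$, one can find an assignment of value $1-O(\eps)$ in time $n^{\poly(\ell,q,1/\eps)}$.
\end{theorem}

Problem~1 of~\cite{BM23} asks whether non-affine instances can be handled, and these results settle it for the Johnson graph. Section~5 of~\cite{BM23} also sketches analogues of Theorem~\ref{thm:bm} for the Grassmann graph and for high dimensional expanders. We do not prove those analogues.

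\subsubsection*{An Interpretation of Our Results}
Although $J$ has vanishing edge density, a UG instance over it places a constraint on \emph{every} set of $(1+\alpha)\ell$ elements. In this sense it is a dense problem, and density alone gives an approximation scheme for fixed $\ell$ and $q$ (Proposition~\ref{prop:descend} with $r=\ell$). The noise rate is needed only to make the exponent of the running time polynomial in $\ell$.

\subsection{Techniques: Best Responses to Sampled Constraints}

\subsubsection{The Approach of~\cite{BM23}}
Bafna and Minzer draw two samples from a sum-of-squares pseudodistribution. For affine constraints, the difference of the samples is constant along every edge that both satisfy. A sum-of-squares version of global hypercontractivity then gives a subcube on which the difference is often constant. They remove global correlations so that they can condition on this event, round on the subcube, and iterate. Low completeness requires an additional edge covering theorem. We use none of these steps.

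\subsubsection{Our Approach: Moving the Variables to Smaller Sets}
Suppose that the variables are indexed by $j$-sets and the constraints by $w$-sets, where $w=(1+\alpha)\ell$. To choose a good label for a variable $a$, it suffices to look at a few constraints $a\cup T_1,\dots,a\cup T_t$, and the same random sets $T_i$ serve almost every $a$. The key observation is that
\begin{center}
\emph{every other variable in $a\cup T_i$ lies in $b\cup T_i$ for some $(j-1)$-subset $b$ of $a$.}
\end{center}
So the labels we need to see can be stored in a table indexed by $(j-1)$-sets. Finding the best table is a problem of the same form, one level lower. At level $0$ the table has a single entry, and we try all its values.

Each step roughly squares the length of the labels, so we can afford only constantly many steps. We therefore start by jumping from level $\ell$ to a level $r$ that does not depend on $\ell$. The best response at a vertex $u$ can be estimated from the endpoints of random walks of length about $(\log\ell)/\alpha$. Such a walk keeps at most $r$ elements of $u$, so the data at the endpoints can be stored in a table indexed by $r$-sets.

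\paragraph{Related ideas.}
Guessing the labels of a sample is the classical method for dense problems~\cite{AKK99,FdlV96}. For $j=1$, Lemmas~\ref{lem:patch} and~\ref{lem:sample} are essentially the block-by-block hybrid argument of Goldreich, Goldwasser and Ron~\cite{GGR98}; see also~\cite{MS08}. Karpinski and Mark\'o~\cite{KM15} studied optimization over labelings of subsets and proved, using ultralimits, that the optimum is testable. Our tables resemble the Aldous--Hoover representation of exchangeable arrays~\cite{Ald81} and the local advice used in direct product decoding~\cite{IJKW10}. The use of the top eigenspace of the label-extended graph goes back to Kolla and Tulsiani; see~\cite{Kol11,ABS15}. What we add is the recursion over levels and the random walk that shortens it.

\subsection{Open Problems}
The key observation fails for subspaces: the graph of a nonzero linear map $a\to T$ lies in $a+T$, but not in $b+T$ for any proper subspace $b$ of $a$.

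\begin{problem}
Does UG over the Grassmann graph have an approximation scheme?
\end{problem}

\section{Preliminaries}

\paragraph{Notations.}
We fix $w=(1+\alpha)\ell$, the size of the union of two adjacent vertices. Note that $\ell\ge2$, $\alpha\ge1/\ell$ and $\ell<w<2\ell$. A $j$-set is a subset of $[n]$ of size $j$. We write $y[a\leftarrow\sigma]$ for the assignment $y$ with the label of $a$ changed to $\sigma$. Ties are broken in a fixed order, and a bit string that encodes nothing is read as a default value.

\subsection{Levels and Decoders}

\begin{definition}[Level-$j$ problem]
Let $0\le j\le\ell$. A \emph{level-$j$ problem with $L$-bit labels} has a variable $y_a$ for each $j$-set $a$, ranging over a set of at most $2^L$ labels. For each $w$-set $W$ it has a payoff $P_W(y)\in[0,1]$, given as a lookup table, that depends only on the $y_a$ with $a\subseteq W$. The objective is $F(y)=\E_W P_W(y)$, and $\opt(F)$ is its maximum.
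\end{definition}

A UG instance over $J$ is a level-$\ell$ problem with $F=\val$: let $P_W$ be the fraction of satisfied edges among the edges $uv$ with $u\cup v=W$.

\begin{definition}[Decoders]
Let $i\le j$. An \emph{$(i,L)$-decoder} for a level-$j$ problem maps each table $Y\colon\binom{[n]}{i}\to\{0,1\}^L$ to an assignment $\Dec(Y)$, in such a way that $\Dec(Y)_a$ depends only on the entries $Y_b$ with $b\subseteq a$. An \emph{$(i,L)$-family} is a collection of at most $n^L$ such decoders that can be listed and evaluated in time $n^{O(L)}$.
\end{definition}

If $b\subseteq a\subseteq W$ then $b\subseteq W$. Hence \emph{$F\circ\Dec$ is a level-$i$ problem with $L$-bit labels}. Its payoffs take only values that the payoffs of $F$ take, and they can be tabulated in time $n^{O((2\ell)^iL+\ell)}$. Every table decodes to a legal assignment, so we never have to check that a table is consistent.

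\subsection{Regret}\label{sec:regret}
We consider two kinds of objective of the form $F(y)=\E_C P_C(y)$, where a random constraint $C$ involves $K$ distinct $j$-sets and $j\ge1$:
\begin{itemize}
\item a level-$j$ problem, where $C$ is a random $w$-set and $K=\binom wj$;
\item a UG instance, where $C$ is a random edge, $j=\ell$ and $K=2$.
\end{itemize}
In both cases the distribution of the variables of $C$ is invariant under permutations of $[n]$. For assignments $y$ and $z$, define the payoff of a label $\sigma$ at $a$, and the regret of $z$ against $y$, by
\[
h^y_a(\sigma)=\E_C\big[P_C(y[a\leftarrow\sigma])\ \big|\ C\text{ involves }a\big],
\qquad
\reg_y(z)=\E_a\Big[\max_\sigma h^y_a(\sigma)-h^y_a(z_a)\Big].
\]
A family has \emph{regret at most $\eps$} if for every $y$ it contains a decoder $\Dec$ with $\reg_y(\Dec(Y))\le\eps$ for some table $Y$.

\subsection{The Label-Extended Operator}
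Let $|\cdot|$ be the Euclidean norm on $\R^\Sigma$. For functions $f\colon\binom{[n]}\ell\to\R^\Sigma$ put $\|f\|^2=\E_u|f(u)|^2$, and define
\[
(Bf)(u)_\sigma=\E_{v\sim u}f(v)_{\pi_{uv}(\sigma)},
\]
where $v$ is a random neighbor of $u$. The operator $B$ is self-adjoint and has norm at most $1$. Let $\Lambda_\theta$ be the span of its eigenvectors whose eigenvalues have absolute value at least $\theta$. We identify an assignment $x$ with the unit-norm function that maps $u$ to the indicator vector of $x_u$. Then
\[
\val(x)=\langle x,Bx\rangle\qquad\text{and}\qquad h^x_u(\sigma)=(Bx)(u)_\sigma .
\]

\section{Proof of Theorem~\ref{thm:main}}

\subsection{The Algorithm}
The algorithm uses three constructions of decoders, stated in Section~\ref{sec:lemmas}. Lemma~\ref{lem:sample} gives decoders of low regret from one level below. Lemma~\ref{lem:walk} gives such decoders for a UG instance from a constant level. Lemma~\ref{lem:patch} turns decoders of low regret into decoders that nearly attain the optimum.

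\begin{algorithm}[The subroutine Descend]\label{alg:descend}
The input is a level-$j$ problem $F$ and an error $\xi\in(0,1/2]$.
\begin{enumerate}
\item If $j=0$, try all labels of the single variable and return the best.
\item Otherwise, take the family of Lemma~\ref{lem:sample} with $\eps=\xi^2/(26K^3)$, where $K=\binom wj$. Apply Lemma~\ref{lem:patch} to it to get $\cD'$.
\item For each $\Dec\in\cD'$ compute $Y=\text{Descend}(F\circ\Dec,\xi)$. Return the best of the assignments $\Dec(Y)$.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[The main routine]\label{alg:main}
The input is a UG instance over $J$ and an error $\eta$.
\begin{enumerate}
\item Take the family and the integer $r$ of Lemma~\ref{lem:walk} with $\theta=\eps=1/\lceil8320/\eta^2\rceil$. Apply Lemma~\ref{lem:patch} to this family, with $K=2$ and $\xi=\eta/2$, to get $\cD'$.
\item For each $\Dec\in\cD'$ compute $Y=\text{Descend}(\val\circ\Dec,\eta/(2r))$. Return the best of the assignments $\Dec(Y)$.
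\end{enumerate}
\end{algorithm}

\subsection{Analysis of Algorithm~\ref{alg:main}}

\subsubsection{Lemmas to be Proven Later}\label{sec:lemmas}

\begin{lemma}\label{lem:patch}
Let $F$ and $K$ be as in Section~\ref{sec:regret}. Let $\xi\in(0,1]$, $m=\lceil12K^2/\xi\rceil$ and $n\ge\max(m,4\ell)$. From an $(i,L)$-family of regret at most $\xi^2/(26K^3)$ one can construct an $(i,mL)$-family $\cD'$ with
\[
\max_{\Dec\in\cD'}\opt(F\circ\Dec)\ge\opt(F)-\xi .
\]
\end{lemma}

\begin{lemma}\label{lem:sample}
Let $1\le j\le\ell$, $K=\binom wj$, $\eps\in(0,1/2]$ and $n\ge2\ell^2$. For every level-$j$ problem with $L$-bit labels one can construct a $(j-1,\,O(KL^2/\eps^3))$-family of regret at most $\eps$.
\end{lemma}

\begin{lemma}\label{lem:walk}
Let $\theta,\eps\in(0,1/2]$ with $1/\eps$ an integer. Let $r=\lceil8\ln(1/\theta)/\alpha\rceil+3$ and $n\ge(\ell/\eps)^{r+7}$. For every UG instance over $J$ one can construct a $(\min(r,\ell),\,q(\ell/\eps)^{O(r)})$-family with the following property. For each $f\in\Lambda_\theta$ with $\|f\|\le1$, some decoder in the family maps some table to an assignment $z$ such that
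\begin{equation}\label{eq:argmax}
f(u)_{z_u}\ge\max_\sigma f(u)_\sigma-4\eps
\end{equation}
for all but a $4\eps$ fraction of the vertices $u$.
\end{lemma}

\subsubsection{The Analysis of Descend}

\begin{proposition}\label{prop:descend}
Let $r\ge1$, $\eta\in(0,1/2]$ and $n\ge(\ell/\eta)^{8r}$. Let $F$ be a problem of level at most $r$ with $L$-bit labels. Then $\mathrm{Descend}(F,\eta/r)$ returns an assignment of value at least $\opt(F)-\eta$, in time $n^D$ with $D=(L\ell/\eta)^{2^{O(r)}}$.
\end{proposition}

\begin{proof}
Put $R=(\ell/\eta)^{2r}\ge16$. Throughout the recursion we have $K\le(2\ell)^r\le R$ and $1/\xi=r/\eta\le R$. Thus $m\le13R^3\le n$, and Lemmas~\ref{lem:patch} and~\ref{lem:sample} apply. Each level loses at most $\xi$, so the total loss is at most $\eta$.

One step replaces labels of length $L_1$ by labels of length $L_2\le R^AL_1^2$, where $A$ is an absolute constant. Since $R^AL_2\le(R^AL_1)^2$, all lengths are at most $L^*=(R^AL)^{2^r}$. The recursion tree has depth at most $r$ and branching at most $n^{L^*}$, and each node costs $n^{O(RL^*)}$. So the total time is $n^{O(RL^*)}$, as claimed.
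\end{proof}

\subsubsection{Concluding the Proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Algorithm~\ref{alg:main} we have $r=O(\log(1/\eta)/\alpha)$, so all the lower bounds on $n$ that we need hold if $C$ is large enough.

We first bound the regret of the family from Lemma~\ref{lem:walk}. Given an assignment $x$, let $f$ be the projection of $Bx$ to $\Lambda_\eps$. Then $\|f\|\le1$ and $\|Bx-f\|\le\eps$. Let $z$ be the assignment that the lemma gives for $f$. The regret at a vertex $u$ is at most $4\eps+2|(Bx-f)(u)|$ if~\eqref{eq:argmax} holds, and it is always at most $1$. Therefore
\[
\reg_x(z)\le4\eps+2\|Bx-f\|+4\eps\le10\eps\le\frac{(\eta/2)^2}{26\cdot2^3}.
\]
By Lemma~\ref{lem:patch}, some $\Dec\in\cD'$ has $\opt(\val\circ\Dec)\ge\val(\Psi)-\eta/2$. By Proposition~\ref{prop:descend}, Descend loses at most another $\eta/2$.

The family $\cD'$ has at most $n^L$ members and uses $L$-bit entries, where $L=q(\ell/\eta)^{O(r)}$. Hence the running time is $n^D$ with $D=(q\ell/\eta)^{2^{O(r)}}=(q\ell)^{(1/\eta)^{O(1/\alpha)}}$.
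\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We may assume $c\le1$. Take $\eta=c/2$, and let $n_0$ be the lower bound on $n$ in Theorem~\ref{thm:main}. For $n\ge n_0$ use that theorem. For $n<n_0$ try all assignments, which takes time $n^{O(n_0^\ell\log q)}$. Since $2/c\le\ell^{2/c}$ and $\ell\le\ell^{1/c}$, in both cases the exponent of $n$ is at most $\ell^{\poly(q\ell^{1/c})}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:patch}: From Low Regret to High Value}

Changing all variables to their best responses at once may destroy the value. We therefore change them in $m$ groups, chosen so that a typical constraint meets each group at most once.

Give the $j$-set $a$ the color $\chi(a)=\sum_{e\in a}e\bmod m$. For each $m$-tuple $\Dec^0,\dots,\Dec^{m-1}$ of decoders from the given family, $\cD'$ contains the decoder
\[
\Dec(Y^0,\dots,Y^{m-1})_a=\Dec^{\chi(a)}\big(Y^{\chi(a)}\big)_a .
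\]
This is an $(i,mL)$-family.

\paragraph{Colors rarely collide.}
Let $a\ne a'$ be two random variables of a random constraint, and pick $e\in a\setminus a'$ at random. Condition on $a'$ and on $a\setminus\{e\}$. By invariance, $e$ is uniform over at least $n-2\ell\ge n/2$ elements. At most $\lceil n/m\rceil\le2n/m$ of these give $\chi(a)=\chi(a')$. So the expected number of pairs of equal color in a constraint is at most $\binom K2\cdot4/m\le2K^2/m$.

\paragraph{The hybrid argument.}
Put $\eps=\xi^2/(26K^3)$ and let $y^0$ be an optimal assignment. For $p=0,\dots,m-1$, choose $z^p=\Dec^p(Y^p)$ with $\reg_{y^p}(z^p)\le\eps$, and obtain $y^{p+1}$ from $y^p$ by copying $z^p$ onto the variables of color $p$. Then $y^m$ is an output of a decoder in $\cD'$.

If a constraint $C$ has $s$ variables of color $p$, then
\[
P_C(y^{p+1})-P_C(y^p)\ \ge\sum_{a\text{ in }C,\ \chi(a)=p}\Big(P_C\big(y^p[a\leftarrow z^p_a]\big)-P_C(y^p)\Big)-3\binom s2 .
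\]
Indeed, for $s\le1$ the two sides are equal. For $s\ge2$ the left side is at least $-1$, the sum is at most $s$, and $s+1\le3\binom s2$.

Each variable is involved in $C$ with probability $K/\binom nj$. So the expectation of the sum over $C$ is
\[
K\,\E_a\Big[1_{\chi(a)=p}\big(h^{y^p}_a(z^p_a)-h^{y^p}_a(y^p_a)\big)\Big]\ \ge\ -K\,\reg_{y^p}(z^p)\ \ge\ -K\eps .
\]
Summing over $p$ and using $12K^2/\xi\le m\le13K^2/\xi$, we get
\[
F(y^m)\ge\opt(F)-mK\eps-6K^2/m\ge\opt(F)-\xi.\tag*{\qed}
\]

\subsection{Proof of Lemma~\ref{lem:sample}: Descending One Level}

Let $t=\lceil32\eps^{-2}\ln(2^{L+2}/\eps)\rceil=O(L/\eps^3)$. There is one decoder for each sequence $T_1,\dots,T_t$ of $(w-j)$-sets. For an assignment $y$, define the estimates
\[
\widehat h_a(\sigma)=\frac1t\sum_{i\,:\,T_i\cap a=\emptyset}P_{a\cup T_i}\big(y[a\leftarrow\sigma]\big),
\]
and let the entry $Y_b$ of a $(j-1)$-set $b$ list the labels $y_{a'}$ of all $j$-sets $a'\subseteq b\cup T_i$, for each $i\le t$. An entry has at most $tKL$ bits. As $K\ge w$, there are at most $n^{wt}\le n^{tKL}$ decoders.

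The estimate $\widehat h_a$ depends only on the labels of $j$-sets $a'\subseteq a\cup T_i$ other than $a$. Such a set misses some element of $a$. If $e$ is the least such element, then $y_{a'}$ is listed in $Y_{a\setminus\{e\}}$. The decoder reads the labels from these places, whatever table it is given, and outputs at $a$ a label that maximizes $\widehat h_a$.

To bound the regret, fix $y$ and $a$, choose the $T_i$ independently and uniformly, and use the table defined above. Let
\[
\beta=\Pr[T_i\cap a=\emptyset]\ge1-j(w-j)/n\ge1/2 .
\]
Given that $T_i$ avoids $a$, the set $a\cup T_i$ is a uniform $w$-set containing $a$. So $\widehat h_a(\sigma)$ is an average of $t$ independent random variables in $[0,1]$, each of mean $\beta h^y_a(\sigma)$. By Hoeffding's inequality and a union bound,
\[
\Pr\Big[\max_\sigma\big|\widehat h_a(\sigma)-\beta h^y_a(\sigma)\big|>\eps/8\Big]\le2^{L+1}e^{-t\eps^2/32}\le\eps/2 .
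\]
Outside this event, the regret at $a$ is at most $2(\eps/8)/\beta\le\eps/2$. Hence its expectation is at most $\eps$. Averaging over $a$, some choice of $T_1,\dots,T_t$ gives $\reg_y(\Dec(Y))\le\eps$. \qed

\subsection{Proof of Lemma~\ref{lem:walk}: Jumping to a Constant Level}

Put $Q=\ell/\eps\ge4$, $t=Q^r$ and $k=\lceil3\ln Q/\alpha\rceil$. Then $(1-\alpha)^k\le Q^{-3}$ and $k\le4\ln Q/\alpha\le Q^2$. Since $f\in\Lambda_\theta$, we can write $f=B^kg$ with
\begin{equation}\label{eq:g}
\|g\|^2\le\theta^{-2k}\le Q^{8\ln(1/\theta)/\alpha}\le\eps^3t .
\end{equation}
This means that $f(u)_\sigma=\E\,g(v)_{\pi(\sigma)}$, where $v$ is the endpoint of a $k$-step random walk from $u$ and $\pi$ is the composition of the constraints along the walk. We estimate this expectation from $t$ walks, using the same random choices for every $u$.

\paragraph{Scripts.}
Place the elements of $u$ in $\ell$ registers, in increasing order. A \emph{script} is a list of $k$ instructions. Each instruction names $\alpha\ell$ registers and gives a new element of $[n]$ to be written in each of them. A script is \emph{clean} for $u$ if its new elements are distinct and lie outside $u$, and at most $r$ registers are never named. A clean script traces a path in $J$ from $u$ to a vertex $s\cup T$. Here $s\subseteq u$ is the content of the registers that are never named, so $|s|\le r$, and the set $T$ \emph{depends only on the script}.

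\paragraph{The decoders.}
There is one decoder for each sequence of $t$ scripts. Let $T_1,\dots,T_t$ be their sets. The table entry of a $\min(r,\ell)$-set $b$ has a slot for each $i\le t$ and each $s\subseteq b$, and a slot holds a point of the grid $(\eps\mathbb Z\cap[-t,t])^\Sigma$. In the intended table, slot $(i,s)$ holds the grid point nearest to $g(s\cup T_i)$ whenever $s\cup T_i$ is a vertex.

At a vertex $u$ for which some script is not clean, the decoder outputs a default label. Otherwise, let the $i$th path end at $s_i\cup T_i$, and let $\pi_i$ be the composition of the constraints along it. The decoder reads the vector $G_i$ from slot $(i,s_i)$ of the first $b$ with $s_i\subseteq b\subseteq u$. It outputs a label $\sigma$ that maximizes
\[
\widehat f(u)_\sigma=\frac1t\sum_{i=1}^t(G_i)_{\pi_i(\sigma)} .
\]
An entry has $O(t2^rq\log(t/\eps))\le qQ^{O(r)}$ bits, and there are at most $n^{2\ell kt}\le n^{Q^{O(r)}}$ decoders. So this is a family of the required size.

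\paragraph{The analysis.}
Choose $u$ and all the instructions independently and uniformly, and use the intended table. Run each script from $u$, but redraw a new element whenever it lies in the current vertex or repeats an earlier element of the same instruction. This gives $t$ true random walks that are independent given $u$. Nothing is redrawn in a clean script. Let $v_i$ be the endpoint of the $i$th walk, which is a uniform vertex, and let $\pi_i$ be the composition of its constraints. Put $\widetilde f(u)_\sigma=\frac1t\sum_ig(v_i)_{\pi_i(\sigma)}$. Each of the following four events has probability at most $\eps$.
\begin{enumerate}
\item \emph{Some script repeats a new element or uses an element of $u$.} The probability is at most $t(k+1)^2\ell^2/n\le Q^{r+6}/n\le\eps$.
\item \emph{Some script leaves more than $r$ registers unnamed.} One instruction avoids $r$ given registers with probability at most $(1-\alpha)^r$. So the probability is at most $t\ell^r(1-\alpha)^{kr}\le Q^{-r}\le\eps$.
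\item \emph{Some $i$ has $|g(v_i)|>t$.} By Markov's inequality and~\eqref{eq:g}, the probability is at most $t\cdot\|g\|^2/t^2\le\eps$.
\item \emph{$|\widetilde f(u)-f(u)|>\eps$.} Given $u$, the vector $\widetilde f(u)$ is an average of $t$ independent vectors of mean $f(u)$ and norms $|g(v_i)|$. So $\E|\widetilde f(u)-f(u)|^2\le\|g\|^2/t\le\eps^3$, and Markov's inequality applies.
\end{enumerate}
Suppose that none of them occurs. Then all scripts are clean, the decoder's paths are the true walks, and each $G_i$ is within $\eps$ of $g(v_i)$ in every coordinate. Thus $\widehat f(u)$ is within $2\eps$ of $f(u)$ in every coordinate, which gives~\eqref{eq:argmax}. By averaging, for some choice of scripts~\eqref{eq:argmax} fails on at most a $4\eps$ fraction of the vertices. \qed

\section{Unique Games with Completeness Close to $1$}

A nearly satisfying assignment is already close to $\Lambda_{1/2}$. We can therefore use Lemma~\ref{lem:walk} with $\theta=1/2$, and then the level $r$ does not depend on $\eps$.

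\begin{proof}[Proof of Theorem~\ref{thm:high}]
We may assume that $\eps\le1/100$ and, after increasing $\eps$ by a factor of at most $2$, that $1/\eps$ is an integer. Let $r=O(1/\alpha)$ be as in Lemma~\ref{lem:walk} with $\theta=1/2$. We assume that $n\ge(\ell/\eps)^{8r}$ and treat smaller $n$ in Appendix~\ref{app:small}.

Let $\val(x)\ge1-\eps$ and let $f$ be the projection of $x$ to $\Lambda_{1/2}$. Then
\[
1-\eps\le\langle x,Bx\rangle\le\|f\|^2+\tfrac12\|x-f\|^2=1-\tfrac12\|x-f\|^2,
\]
so $\|x-f\|^2\le2\eps$. Hence $|x(u)-f(u)|\le1/4$ for all but a $32\eps$ fraction of the vertices. At such a vertex, only the label $x_u$ satisfies~\eqref{eq:argmax}. So the assignment $z$ of Lemma~\ref{lem:walk} differs from $x$ on at most a $36\eps$ fraction of the vertices. Since $J$ is regular, $\val(z)\ge1-73\eps$.

Run $\text{Descend}(\val\circ\Dec,\eps/r)$ for every decoder in the family, and keep the best decoded assignment. By Proposition~\ref{prop:descend}, its value is at least $1-74\eps$, and the running time is $n^D$ with $D=(q\ell/\eps)^{2^{O(1/\alpha)}}$.
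\end{proof}

\appendix
\section{Missing Proofs: Theorem~\ref{thm:high} for Small $n$}\label{app:small}

It remains to treat $n\le(\ell/\eps)^{O(1/\alpha)}$. The detailed theorems in~\cite{BM23} assume that $n$ is large, and we include this range only for completeness.

The main theorem of~\cite{Kol11}, with $\gamma=1/2$, gives the following for $\eps\le1/50$. For an instance of value at least $1-\eps$ on a regular graph with $N$ vertices, an assignment of value $1-O(\eps)$ can be found in time $2^{O(\dim\Lambda_{1/2}/\eps)}(Nq)^{O(1)}$. So it suffices to show that $\dim\Lambda_{1/2}\le qn^{O(1/\kappa^2)}$, where $\kappa=\min(\alpha,1-\alpha)$.

Let $M$ be the transition matrix of $J$. We use the standard decomposition of functions on $\binom{[n]}\ell$ into spaces $V_j$, for $0\le j\le\min(\ell,n-\ell)$; see~\cite{Fil16}. The space $V_j$ has dimension at most $n^j$, and $M$ acts on it as a scalar $\lambda_j$. For any $2j$ distinct elements $e_1,e_1',\dots,e_j,e_j'$, it contains the function $\phi(u)=\prod_{i\le j}(1_{e_i\in u}-1_{e'_i\in u})$.

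Choose $u$ that contains every $e_i$ and no $e_i'$, so that $\lambda_j=\E_{v\sim u}\phi(v)$. Condition on the elements added in the step from $u$ to $v$. The removed elements still form a uniform $\alpha\ell$-subset of $u$, and $\phi(v)\ne0$ only if the removed $e_i$ are exactly those whose partner $e_i'$ was added. Reveal the fates of $e_1,e_2,\dots$ in turn. As long as at most $\kappa\ell/2$ of them have been revealed, each outcome for the next one has probability at least $\kappa/2$. Hence
\[
|\lambda_j|\le(1-\kappa/2)^{\min(j,\kappa\ell/2)}\le e^{-\kappa^2j/4}.
\]
Each diagonal entry of $B^{2k}$ is at most the return probability of the corresponding vertex. For $k=\lceil2\kappa^{-2}\ln(2n)\rceil$ we get
\[
4^{-k}\dim\Lambda_{1/2}\le\operatorname{tr}B^{2k}\le q\operatorname{tr}M^{2k}\le q\sum_{j\ge0}\big(ne^{-\kappa^2k/2}\big)^j\le2q,
\]
so $\dim\Lambda_{1/2}\le2q\cdot4^k\le qn^{O(1/\kappa^2)}$. \qed

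\end{document}
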